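\documentclass{amsart}

\usepackage{amssymb,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\newcommand\dotp[1]{\langle #1 \rangle}
\def\F{{\operatorname{F}}}
\def\E{\mathbb{E}}
\def\Eh{\widehat{\E}}
\def\Sig{\varSigma}
\def\Sigh{\widehat{\Sig}}
\def\Sigl{\Sig_{\lambda}}
\def\Sighl{\Sigh_{\lambda}}
\def\Sh{\widehat{S}}
\def\dl{d_{1,\lambda}}
\def\dlt{\tilde{d}_{1,\lambda}}
\def\dll{d_{2,\lambda}}
\def\blh{\hat{\beta}_{\lambda}}
\def\bl{\beta_{\lambda}}
\def\blb{\bar{\beta}_{\lambda}}
\def\bias{\operatorname{approx}}
\def\biasl{\operatorname{approx}_{\lambda}}
\def\noise{\operatorname{noise}}
\def\rhol{\rho_{\lambda}}
\def\erg{\varepsilon_{\operatorname{rg}}}
\def\ebs{\varepsilon_{\operatorname{bs}}}
\def\evr{\varepsilon_{\operatorname{vr}}}
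\def\dels{\delta_{\operatorname{s}}}
\def\delf{\delta_{\operatorname{f}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the random design bound for ridge regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note proves the high-probability bounds of Hsu, Kakade, and Zhang for
ridge regression and ordinary least squares under random design, with no
extra assumptions and no loss in any constant.
All effects of the random design are controlled by a single tail
inequality, which follows from Taylor's formula and Cauchy-Schwarz.
Neither Lieb's concavity theorem nor the Golden-Thompson inequality is
needed, and no eigenvalue perturbation theorem is used.
The argument is self-contained, including the probabilistic bounds.
\end{abstract}

\maketitle

\section{Introduction}

In random design regression, a linear predictor is fitted to independent
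draws $(x_1,y_1),\dotsc,(x_n,y_n)$ from a population, and is then judged by
its mean squared error on a fresh draw.
Hsu, Kakade, and Zhang~\cite{HKZ} bound the excess error of the ridge
estimator in this setting by three terms, which account for regularization,
for approximation error, and for noise.
Their theorem has exponential tails, allows a misspecified model, and
covers every regularization level $\lambda \geq 0$.
Its noise term agrees to first order with the fixed design variance.

The original proof imports three tail inequalities: a matrix Bernstein
bound that rests on Lieb's concavity theorem, a vector Bernstein bound
proved by martingale methods, and a bound for subgaussian quadratic forms.
It then estimates the noise term with the eigenvalue theorems of von
Neumann, Ostrowski, and Mirsky.
This note proves the same theorem from first principles.
There are three simplifications:
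\begin{itemize}
\item Lieb's theorem is replaced by a few lines of calculus.
For symmetric $H$ and $X$, the functions $f_p(s) := \tr(X^p e^{H+sX})$
satisfy
\begin{equation} \label{eq:ode}
f_0' = f_1 , \qquad f_1' \leq f_2 , \qquad f_2' \leq \|X\| f_2 ,
\end{equation}
and both inequalities come from one application of Cauchy-Schwarz.
Integrating \eqref{eq:ode} reduces the dimension-free matrix Bernstein
bound to a scalar recursion.

\item This one bound controls all three quantities that depend on the
design: the spectral norm error and the Frobenius norm error of the
empirical second moment, and the effect of approximation error.

\item The three eigenvalue theorems are replaced by Cauchy-Schwarz for the
Frobenius inner product.
\end{itemize}
The only other ingredient is a standard Gaussian integral for the noise,
which is also carried out here.

\medskip\noindent {\bf Outline.}
Section~\ref{section:preliminaries} fixes the setting and reviews earlier
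work.
The theorems are stated in Section~\ref{section:main} and proved in
Section~\ref{section:proofs}.
Appendix~\ref{appendix:tail} proves \eqref{eq:ode} and the tail
inequalities.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{Notation}

We keep the notation of~\cite{HKZ}.
Covariates lie in a real inner product space of finite dimension $d$, and
$u \otimes u$ is the operator $v \mapsto \dotp{v,u}u$.
The spectral and Frobenius norms of an operator $M$ are written $\|M\|$ and
$\|M\|_\F$, the semidefinite order is written $\preceq$, and $\|v\|_M^2 :=
\dotp{v,Mv}$.

\subsection{Linear regression and the ridge estimator}

Let $(x_1,y_1),\dotsc,(x_n,y_n)$ be independent copies of a pair $(x,y)$
with finite second moments, and write $\Eh$ for the average over this
sample.
For $\lambda \geq 0$, put
\[
\Sig := \E[x \otimes x] , \qquad
\Sigh := \Eh[x \otimes x] , \qquad
\Sigl := \Sig + \lambda I , \qquad
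\Sighl := \Sigh + \lambda I .
\]
After restricting to the range of $\Sig$, its eigenvalues $\lambda_j$ are
positive; let $\{v_j\}$ be a corresponding orthonormal eigenbasis.
Define
\[
\beta := \Sig^{-1} \E[xy] , \qquad
\bl := \Sigl^{-1} \E[xy] , \qquad
\blh := \Sighl^{-1} \Eh[xy] , \qquad
\blb := \Sighl^{-1} \Eh[x\E[y|x]] ,
\]
the last two whenever $\Sighl$ is invertible, and let $\beta_j :=
\dotp{v_j,\beta}$.
In order, these are the best linear predictor, its regularized version, the
ridge estimator, and the mean of the ridge estimator given the covariates.
Ordinary least squares is the case $\lambda = 0$.

\subsection{Data model}

\subsubsection{Covariate model}

The effective dimensions at level $\lambda$ are
\[
\dl := \sum_j \frac{\lambda_j}{\lambda_j+\lambda} , \qquad
\dll := \sum_j \Bigl( \frac{\lambda_j}{\lambda_j+\lambda} \Bigr)^2 , \qquad
\dlt := \max\{\dl,1\} .
\]

\begin{condition}[Bounded statistical leverage] \label{cond:leverage}
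For some finite $\rhol \geq 1$, we have $\|\Sigl^{-1/2}x\| \leq
\rhol\sqrt{\dl}$ almost surely.
\end{condition}

\subsubsection{Response model}

Let $\noise(x) := y - \E[y|x]$ and $\biasl(x) := \E[y|x] - \dotp{\bl,x}$.

\begin{condition}[Subgaussian noise] \label{cond:noise}
For some finite $\sigma \geq 0$, almost surely, $\E[e^{\eta\noise(x)} | x]
\leq e^{\eta^2\sigma^2/2}$ for every $\eta \in \R$.
\end{condition}

\begin{condition}[Bounded approximation error] \label{cond:bias}
For some finite $b_\lambda \geq 0$, we have $\|\Sigl^{-1/2}x\biasl(x)\|
\leq b_\lambda\sqrt{\dl}$ almost surely.
\end{condition}

\subsection{Related work}

Theorems~\ref{theorem:ols} and~\ref{theorem:ridge} below are due
to~\cite{HKZ}.
We also take from that paper the error decomposition and the use of
whitened covariates, which continue the operator approach
of~\cite{SZ07,CD07}.
The closest earlier simplification is that of Mourtada and
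Rosasco~\cite{MouRos22}, who avoid matrix concentration through
exchangeability and operator convexity.
Their result is a bound in expectation for a well-specified model with
$\lambda > 0$, and its noise term involves $\dl$ in place of $\dll$, so it
does not yield Theorem~\ref{theorem:ridge}.

Exponential moment bounds for random matrices were obtained from the
Golden-Thompson inequality by Ahlswede and Winter~\cite{AW02}, whose scheme
of removing one summand at a time we follow, and from Lieb's
theorem~\cite{Lieb73} by Tropp~\cite{Tropp12}.
The dimension-free Bernstein bounds of~\cite{HKZmatrix,Minsker17,MR26} all
use Lieb's theorem.
Exchangeable pairs offer another route~\cite{MJCFT14}, but the Bernstein
bound given there involves the ambient dimension.
As a statement, our Lemma~\ref{lemma:matrix} is essentially the
i.i.d.~case of the bound of Martinez-Taboada and Ramdas~\cite{MR26}, and
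its proof borrows their shifted hyperbolic cosine potential.
The passage from matrices to vectors in Lemma~\ref{lemma:vector} follows
Minsker~\cite{Minsker17}.
Lemma~\ref{lemma:quadratic} and its proof are a condensed special case
of~\cite{HKZvector}, which builds on~\cite{LM00}.

The conclusion of Lemma~\ref{lemma:taylor} is a familiar consequence of the
Golden-Thompson inequality; the point here is its direct proof.
The inequality $f_1' \leq f_2$ in~\eqref{eq:ode} is the known bound on the
Hessian of the trace exponential~\cite{Nesterov07,JN08}.
Taylor expansions of exponential potentials are used for vectors by
Pinelis~\cite{Pinelis94} and for matrices by Tropp~\cite{Tropp26}.
Controlling a Taylor remainder by an inequality of the form $g' \leq ag$ is
the idea of generalized self-concordance~\cite{Bach10}, which is applied to
matrix potentials in~\cite{CDST19}.
The step we have not seen elsewhere is to take for $g$ the upper bound
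$f_2$ on the second derivative, so that the computation giving $f_1' \leq
f_2$ also closes the system~\eqref{eq:ode}.

\section{Random design regression}
\label{section:main}

The excess mean squared error of $\blh$ over $\beta$ is
$\|\blh-\beta\|_\Sig^2$.
With
\[
\erg := \|\bl-\beta\|_\Sig^2 , \qquad
\ebs := \|\blb-\bl\|_\Sig^2 , \qquad
\evr := \|\blh-\blb\|_\Sig^2 ,
\]
the triangle inequality gives $\|\blh-\beta\|_\Sig \leq \sqrt{\erg} +
\sqrt{\ebs} + \sqrt{\evr}$.
The bounds on these terms involve
\begin{align*}
\dels & := \sqrt{\frac{4\rhol^2\dl(\log\dlt+t)}{n}}
+ \frac{2\rhol^2\dl(\log\dlt+t)}{3n} , \\
\delf & := \sqrt{\frac{\rhol^2\dl - \dll/\dl}{n}}\,(1+\sqrt{8t})
+ \frac{4t\sqrt{\rhol^4\dl + \dll/\dl}}{3n} .
\end{align*}
The sample size required below guarantees $\dels \leq \sqrt{2/3} + 1/9 <
0.93$.

\subsection{Ordinary least squares}

When $\lambda = 0$, all three effective dimensions equal $d$, and $\erg =
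0$.

\begin{theorem}[Ordinary least squares; {\cite[Theorem 1]{HKZ}}]
\label{theorem:ols}
Let $\lambda = 0$ and $t > 0$.
Suppose that Conditions~\ref{cond:leverage}--\ref{cond:bias} hold and $n
\geq 6\rho_0^2 d(\log d + t)$.
Then the following statements hold together with probability at least
$1-3e^{-t}$.
\begin{enumerate}
\item \underline{Relative spectral norm error}:
$\Sigh$ is invertible and $\|\Sig^{1/2}\Sigh^{-1}\Sig^{1/2}\| \leq
(1-\dels)^{-1}$.

\item \underline{Bias due to random design}:
\begin{align*}
\ebs
& \leq \frac{2}{(1-\dels)^2} \biggl(
\frac{\E[\|\Sig^{-1/2}x\bias_0(x)\|^2]}{n} (1+\sqrt{8t})^2
+ \frac{16 b_0^2 d t^2}{9n^2} \biggr) \\
& \leq \frac{2}{(1-\dels)^2} \biggl(
\frac{\rho_0^2 d\, \E[\bias_0(x)^2]}{n} (1+\sqrt{8t})^2
+ \frac{16 b_0^2 d t^2}{9n^2} \biggr) .
\end{align*}

\item \underline{Noise}:
\[ \evr \leq \frac{\sigma^2(d + 2\sqrt{dt} + 2t)}{n(1-\dels)} . \]
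\end{enumerate}
\end{theorem}

\subsection{Ridge regression}

The main theorem treats an arbitrary level of regularization.

\begin{theorem}[Ridge regression; {\cite[Theorem 2]{HKZ}}]
\label{theorem:ridge}
Let $\lambda \geq 0$ and $t > 0$.
Suppose that Conditions~\ref{cond:leverage}--\ref{cond:bias} hold and $n
\geq 6\rhol^2\dl(\log\dlt + t)$.
Then the following statements hold together with probability at least
$1-4e^{-t}$.
\begin{enumerate}
\item \underline{Relative spectral norm error}:
$\Sighl$ is invertible and $\|\Sigl^{1/2}\Sighl^{-1}\Sigl^{1/2}\| \leq
(1-\dels)^{-1}$.

\item \underline{Frobenius norm error}:
$\|\Sigl^{-1/2}(\Sigh-\Sig)\Sigl^{-1/2}\|_\F \leq \sqrt{\dl}\,\delf$.

\item \underline{Regularization}:
\[
\erg = \sum_j \lambda_j \Bigl( \frac{\lambda}{\lambda_j+\lambda} \Bigr)^2
\beta_j^2 .
\]

\item \underline{Bias due to random design}:
with $B := b_\lambda\sqrt{\dl} + \sqrt{\erg}$,
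\begin{align*}
\ebs
& \leq \frac{2}{(1-\dels)^2} \biggl(
\frac{\E[\|\Sigl^{-1/2}(x\biasl(x) - \lambda\bl)\|^2]}{n} (1+\sqrt{8t})^2
+ \frac{16B^2t^2}{9n^2} \biggr) \\
& \leq \frac{4}{(1-\dels)^2} \biggl(
\frac{\rhol^2\dl\E[\biasl(x)^2] + \erg}{n} (1+\sqrt{8t})^2
+ \frac{B^2t^2}{n^2} \biggr) .
\end{align*}

\item \underline{Noise}:
with $D := \dll + \sqrt{\dl\dll}\,\delf$,
\[
\evr \leq \frac{\sigma^2 D}{n(1-\dels)^2}
+ \frac{2\sigma^2\sqrt{Dt}}{n(1-\dels)^{3/2}}
+ \frac{2\sigma^2 t}{n(1-\dels)} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statements]
The versions in~\cite{HKZ} also assume $t > 2.6 - \log\dlt$, which is not
needed here.
The proof below shows, moreover, that $1+\sqrt{8t}$ can be replaced by
$\sqrt{8t}$ throughout.
\end{remark}

\section{Proofs of Theorem~\ref{theorem:ols} and
Theorem~\ref{theorem:ridge}}
\label{section:proofs}

The hypotheses of Theorem~\ref{theorem:ridge} are in force throughout this
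section.
We may assume $t \geq 1$, since otherwise $3e^{-t} > 1$ and there is
nothing to prove.
Lemmas~\ref{lemma:design}--\ref{lemma:noise} discard four events in all,
each of probability at most $e^{-t}$, and Theorem~\ref{theorem:ridge}
follows by a union bound.
Theorem~\ref{theorem:ols} does not use the Frobenius norm estimate, so only
three events are discarded for it.

Define
\[
z := \Sigl^{-1/2}x , \qquad
S := \E[z \otimes z] , \qquad
\Sh := \Eh[z \otimes z] , \qquad
\Delta := \Sh - S , \qquad
R := \rhol^2\dl .
\]
The eigenvalues of $S$ are $\lambda_j/(\lambda_j+\lambda)$.
Together with Condition~\ref{cond:leverage}, this gives
\begin{equation} \label{eq:basic}
0 \preceq S \preceq I , \qquad
\tr(S) = \dl \leq R , \qquad
\|S\|_\F^2 = \dll , \qquad
\|z\|^2 \leq R .
\end{equation}
Next, let
\[ A := \Sigl^{-1/2}\Sighl\Sigl^{-1/2} = I + \Delta \succeq \Sh . \]
When $A$ is invertible, put $G := S^{1/2}A^{-1}$.
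Then $\Sig^{1/2}\Sighl^{-1} = G\Sigl^{-1/2}$, so the definitions of $\blb$
and $\blh$ give
\begin{equation} \label{eq:errors}
\Sig^{1/2}(\blb-\bl) = G\,\Eh[w]
\qquad\text{and}\qquad
\Sig^{1/2}(\blh-\blb) = G\,\Eh[z\noise(x)] ,
\end{equation}
where $w := \Sigl^{-1/2}(x\biasl(x) - \lambda\bl)$.

\subsection{Effect of regularization}

Since $\Sig\beta = \E[xy] = \Sigl\bl$, we have $\beta - \bl =
\lambda\Sigl^{-1}\beta$.
Expanding in the basis $\{v_j\}$ gives part~(3) of
Theorem~\ref{theorem:ridge}.
The same equations show that
\begin{equation} \label{eq:normal}
\E[x\biasl(x)] = \Sig(\beta-\bl) = \lambda\bl .
\end{equation}

\subsection{Effect of errors in $\Sigh$}

\begin{lemma}[Errors in $\Sigh$] \label{lemma:design}
Each of the events
\[
\mathcal{E}_1 := \{ \|\Delta\| \leq \dels \}
\qquad\text{and}\qquad
\mathcal{E}_2 := \{ \|\Delta\|_\F \leq \sqrt{\dl}\,\delf \}
\]
has probability at least $1-e^{-t}$.
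\end{lemma}
\begin{proof}
Write $\Delta = \Eh[Z]$, where $Z := z \otimes z - S$ has mean zero.
By~\eqref{eq:basic}, both $z \otimes z$ and $S$ lie between $0$ and $RI$,
so $\|Z\| \leq R$.
Also,
\[
\E[Z^2] = \E[\|z\|^2 z \otimes z] - S^2 \preceq RS - S^2 ,
\qquad
\|Z\|_\F^2 = \|z\|^4 - 2\dotp{z,Sz} + \dll \leq R^2 + \dll .
\]
Lemma~\ref{lemma:matrix} with $r = v = R$, $k = \dlt$, and $\tau =
2(\log\dlt+t)$ shows that $\mathcal{E}_1$ fails with probability at most
$2e^{-2t}/\dlt \leq e^{-t}$.
For $\mathcal{E}_2$, regard $Z$ as a vector under the Frobenius inner
product, and apply Lemma~\ref{lemma:vector} with $r^2 = R^2 + \dll$ and $v
= \tr(RS-S^2) = R\dl - \dll$.
\end{proof}

The event $\mathcal{E}_2$ is part~(2) of Theorem~\ref{theorem:ridge}.
On $\mathcal{E}_1$ we have $A \succeq (1-\dels)I \succ 0$, and hence
\begin{equation} \label{eq:inverse}
\|G\| \leq \|A^{-1}\| \leq (1-\dels)^{-1} .
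\end{equation}
This gives part~(1) of both theorems.

\subsection{Effect of approximation error}

\begin{lemma}[Approximation error] \label{lemma:approx}
We have $\E[\|w\|^2] \leq R\,\E[\biasl(x)^2]$.
Outside an event of probability at most $e^{-t}$, the event $\mathcal{E}_1$
implies
\[
\ebs \leq \frac{2}{(1-\dels)^2}
\biggl( \frac{8t\,\E[\|w\|^2]}{n} + \frac{16B^2t^2}{9n^2} \biggr) .
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:normal}, $w$ is $z\biasl(x)$ minus its mean.
Thus $\E[w] = 0$ and $\E[\|w\|^2] \leq \E[\|z\biasl(x)\|^2] \leq
R\,\E[\biasl(x)^2]$.
The subtracted mean equals $S^{1/2}\Sig^{1/2}(\beta-\bl)$, whose norm is at
most $\sqrt{\erg}$, so $\|w\| \leq B$ by Condition~\ref{cond:bias}.
By Lemma~\ref{lemma:vector}, with probability at least $1-e^{-t}$,
\[
\|\Eh[w]\| \leq \sqrt{\frac{8t\,\E[\|w\|^2]}{n}} + \frac{4Bt}{3n} .
\]
Now use \eqref{eq:errors}, \eqref{eq:inverse}, and $(a+b)^2 \leq
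2a^2+2b^2$.
\end{proof}

Since $8t \leq (1+\sqrt{8t})^2$ and $32/9 \leq 4$, this gives part~(4) of
Theorem~\ref{theorem:ridge} and part~(2) of Theorem~\ref{theorem:ols}.

\subsection{Effect of noise}

\begin{lemma}[Noise] \label{lemma:noise}
Outside an event of probability at most $e^{-t}$, the event $\mathcal{E}_1
\cap \mathcal{E}_2$ implies part~(5) of Theorem~\ref{theorem:ridge}, and,
if $\lambda = 0$, the event $\mathcal{E}_1$ implies part~(3) of
Theorem~\ref{theorem:ols}.
\end{lemma}
\begin{proof}
Condition on covariates $x_1,\dotsc,x_n$ for which $\mathcal{E}_1$ holds,
and let $\xi := G\,\Eh[z\noise(x)]$, so that $\evr = \|\xi\|^2$
by~\eqref{eq:errors}.
The noise variables are conditionally independent, so
Condition~\ref{cond:noise} gives, for every $u$,
\[
\E[e^{\dotp{u,\xi}} \mid x_1,\dotsc,x_n]
\leq \exp\biggl( \frac{\sigma^2}{2n^2} \sum_{i=1}^n \dotp{u,Gz_i}^2 \biggr)
= e^{\dotp{u,Ku}/2} ,
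\qquad\text{where } K := \frac{\sigma^2}{n} G\Sh G^* .
\]
By Lemma~\ref{lemma:quadratic}, with conditional probability at least
$1-e^{-t}$,
\begin{equation} \label{eq:noise}
\evr \leq \tr(K) + 2\sqrt{\tr(K)\|K\|t} + 2\|K\|t .
\end{equation}
Because $\Sh \preceq A$, we have $G\Sh G^* \preceq S^{1/2}A^{-1}S^{1/2}$,
and so
\[ \|K\| \leq \frac{\sigma^2}{n(1-\dels)} . \]
For Theorem~\ref{theorem:ols}, substitute this and $\tr(K) \leq d\|K\|$
into~\eqref{eq:noise}.
For Theorem~\ref{theorem:ridge}, Cauchy-Schwarz shows that on
$\mathcal{E}_2$,
\[
\tr(G\Sh G^*)
= \tr(S A^{-1}\Sh A^{-1})
\leq \|S\|_\F \|A^{-1}\|^2 \|\Sh\|_\F
\leq \frac{\|S\|_\F (\|S\|_\F + \|\Delta\|_\F)}{(1-\dels)^2}
\leq \frac{D}{(1-\dels)^2} .
\]
Substituting the resulting bound on $\tr(K)$ and the bound on $\|K\|$
into~\eqref{eq:noise} gives part~(5).
\end{proof}

\appendix

\section{Probability tail inequalities}
\label{appendix:tail}

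This appendix proves the inequalities invoked in
Section~\ref{section:proofs}.
All matrices are real, and $\Eh$ again denotes an average of $n$
independent copies.
The first lemma takes the place of Lieb's theorem.

\begin{lemma}[Taylor bound for the trace exponential] \label{lemma:taylor}
If $H$ and $X$ are symmetric matrices and $\|X\| \leq a < 3$, then
\[
\tr(e^{H+X}) \leq \tr(e^H) + \tr(Xe^H) + \frac{\tr(X^2e^H)}{2(1-a/3)} .
\]
\end{lemma}
\begin{proof}
Let $f_p(s) := \tr(X^pe^{H+sX})$.
Fix $s$, and write all matrices in an orthonormal eigenbasis $\{u_i\}$ of
$H+sX$, with eigenvalues $m_i$.
Differentiating the exponential series term by term shows that the $(i,j)$
entry of $\frac{d}{ds}e^{H+sX}$ is $X_{ij}\ell_{ij}$, where
\[
\ell_{ij} := \frac{e^{m_i}-e^{m_j}}{m_i-m_j}
\qquad (\ell_{ij} := e^{m_i} \text{ if } m_i = m_j) .
\]
In particular, $f_0' = f_1$.
The number $\ell_{ij}$ is the average of the convex function $\exp$ between
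$m_i$ and $m_j$, so $0 < \ell_{ij} \leq (e^{m_i}+e^{m_j})/2$.
For $p \in \{1,2\}$, symmetry in $(i,j)$ and Cauchy-Schwarz now give
\[
f_p'(s)
= \sum_{i,j} (X^p)_{ij} X_{ij} \ell_{ij}
\leq \sum_i e^{m_i} \sum_j |(X^p)_{ij} X_{ij}|
\leq \sum_i e^{m_i} \|X^pu_i\| \|Xu_i\|
\leq \|X\|^{p-1} f_2(s) ,
\]
because $f_2(s) = \sum_i e^{m_i}\|Xu_i\|^2$.
This proves~\eqref{eq:ode}.
Hence $e^{-as}f_2(s)$ is nonincreasing, and $f_0''(s) \leq f_2(s) \leq
e^{as}f_2(0)$ for $s \geq 0$.
By Taylor's formula and $(l+2)! \geq 2 \cdot 3^l$,
\[
f_0(1) - f_0(0) - f_1(0)
\leq f_2(0) \int_0^1 (1-s)e^{as}\,ds
= f_2(0) \sum_{l \geq 0} \frac{a^l}{(l+2)!}
\leq \frac{f_2(0)}{2(1-a/3)} .
\qedhere
\]
\end{proof}

Applying this bound once for each summand gives Bernstein's inequality.

\begin{lemma}[Matrix Bernstein bound; cf.~\cite{MR26}] \label{lemma:matrix}
Let $X$ be a random symmetric matrix with $\E[X] = 0$ and $\|X\| \leq r$
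almost surely.
Suppose $V := \E[X^2]$ satisfies $\|V\| \leq v$ and $\tr(V) \leq kv$, where
$k \geq 1$.
Then for every $\tau > 0$,
\[
\Pr\biggl[ \|\Eh[X]\| > \sqrt{\frac{2v\tau}{n}} + \frac{r\tau}{3n} \biggr]
\leq 2ke^{-\tau} .
\]
\end{lemma}
\begin{proof}
If $v = 0$, then $X = 0$ almost surely, so assume $v > 0$.
Put
\[
q := \sqrt{\frac{nv}{2\tau}} , \qquad
\theta := \frac{1}{q + r/3} , \qquad
c := \frac{\theta^2}{2(1-\theta r/3)} = \frac{\theta}{2q} ,
\]
and note that $\theta r < 3$.
For symmetric $H$, let $\Phi(H) := k + \tr(\cosh H - I)$.
Since $\cosh H - I \succeq 0$ and $k \geq 1$,
\[
\Phi(H) \geq \cosh\|H\| \geq \tfrac12 e^{\|H\|}
\qquad\text{and}\qquad
\tr(V\cosh H) = \tr(V) + \tr(V(\cosh H - I)) \leq v\Phi(H) .
\]
Fix $H$, average the bounds of Lemma~\ref{lemma:taylor} for the pairs
$(H,\theta X)$ and $(-H,-\theta X)$, and take expectations.
The linear term vanishes, leaving
\[
\E[\Phi(H+\theta X)] \leq \Phi(H) + c\tr(V\cosh H) \leq (1+cv)\Phi(H) .
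\]
By independence, $n$ applications of this bound give
$\E[\Phi(n\theta\Eh[X])] \leq (1+cv)^n\Phi(0) \leq ke^{ncv}$.
Therefore $\E[\exp(n\theta\|\Eh[X]\|)] \leq 2ke^{ncv}$.
By Markov's inequality, with probability at least $1-2ke^{-\tau}$,
\[
\|\Eh[X]\|
\leq \frac{ncv+\tau}{n\theta}
= \frac{v}{2q} + \frac{q\tau}{n} + \frac{r\tau}{3n}
= \sqrt{\frac{2v\tau}{n}} + \frac{r\tau}{3n} .
\qedhere
\]
\end{proof}

Random vectors are covered by the case $k = 2$.

\begin{lemma}[Vector Bernstein bound; cf.~\cite{Minsker17}]
\label{lemma:vector}
Let $w$ be a random vector with $\E[w] = 0$, $\E[\|w\|^2] \leq v$, and
$\|w\| \leq r$ almost surely.
Then for every $t \geq 1$,
\[
\Pr\biggl[ \|\Eh[w]\| > \sqrt{\frac{8vt}{n}} + \frac{4rt}{3n} \biggr]
\leq e^{-t} .
\]
\end{lemma}
\begin{proof}
In orthonormal coordinates, let
\[
X := \begin{pmatrix} 0 & w^\top \\ w & 0 \end{pmatrix} ,
\qquad\text{so that}\qquad
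X^2 = \begin{pmatrix} \|w\|^2 & 0 \\ 0 & ww^\top \end{pmatrix} .
\]
Then $\|X\| = \|w\|$, $\|\Eh[X]\| = \|\Eh[w]\|$, $\|\E[X^2]\| \leq v$, and
$\tr(\E[X^2]) \leq 2v$.
Use Lemma~\ref{lemma:matrix} with $k = 2$ and $\tau = 4t$, noting that
$4e^{-4t} \leq e^{-t}$.
\end{proof}

The last lemma is the Gaussian integral used for the noise.

\begin{lemma}[Norm of a subgaussian vector; cf.~\cite{HKZvector}]
\label{lemma:quadratic}
Let $K \succeq 0$, and let $\xi$ be a random vector with
$\E[e^{\dotp{u,\xi}}] \leq e^{\dotp{u,Ku}/2}$ for all $u$.
Then for every $t > 0$,
\[
\Pr\Bigl[ \|\xi\|^2 > \tr(K) + 2\sqrt{\tr(K)\|K\|t} + 2\|K\|t \Bigr]
\leq e^{-t} .
\]
\end{lemma}
\begin{proof}
If $K = 0$, then $\xi = 0$ almost surely.
Otherwise, rescale so that $\|K\| = 1$.
Let $\kappa_j \in [0,1]$ be the eigenvalues of $K$, let $T := \tr(K)$, and
let $g$ be a standard Gaussian vector independent of $\xi$.
For $0 < \eta < 1$,
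\[
\E[e^{\eta\|\xi\|^2/2}]
= \E[e^{\sqrt{\eta}\dotp{g,\xi}}]
\leq \E[e^{\eta\dotp{g,Kg}/2}]
= \prod_j (1-\eta\kappa_j)^{-1/2}
\leq \exp\biggl( \frac{T}{2} \Bigl( \eta + \frac{\eta^2}{2(1-\eta)} \Bigr)
\biggr) ,
\]
where the last step uses $-\log(1-\eta\kappa_j) \leq \kappa_j \sum_{l \geq
1} \eta^l/l$.
By Markov's inequality, with probability at least $1-e^{-t}$,
\[
\|\xi\|^2 \leq T + \frac{T\eta}{2(1-\eta)} + \frac{2t}{\eta} .
\]
For $1/\eta = 1 + \sqrt{T/(4t)}$, the right-hand side equals $T +
2\sqrt{Tt} + 2t$.
\end{proof}

\end{document}
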